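# Deciding when a pebble can be traded for a marble

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pebble transducers compute the polyregular functions, and marble transducers compute the functions that can be streamed with string registers. Douéneau-Tabot, Filiot and Gastin asked whether one can decide if a function of the first kind is also of the second kind. We show that one can for every polyregular function of at most quadratic growth, over arbitrary alphabets. Hence membership from $k$-pebble to $\ell$-marble transducers is decidable whenever $k\le 1$ or $\ell\le 1$. For every $k$, we also characterize the $k$-marble functions in monadic second-order logic. The membership problem remains open when $k,\ell\ge 2$.

## 1 Introduction

Two-way transducers, copyless streaming string transducers and monadic second-order (MSO) transductions all define the regular functions [AC10, EH01]. Their outputs have linear size. For larger outputs, the natural extensions of these models no longer agree.

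**Pebbles and marbles.** A $k$-pebble transducer is a two-way transducer with a stack of $k$ marks on its input. These machines compute the *polyregular* functions, which are also the functions defined by MSO interpretations [Boj18, BKL19]. A marble transducer must lift a mark before moving to its right. Douéneau-Tabot, Filiot and Gastin [DFG20] proved that marble transducers have the same power as streaming string transducers (SSTs) with copies. They left two questions. Can one decide whether a pebble transducer has an equivalent marble transducer? Is there a logic for marble transducers?

**The difficulty.** An obstacle to streaming appears when a loop over an early part of the input contains a loop over a later part. If the resulting output is periodic, the loops can be exchanged. But periodicity is not the only way around the obstacle.

**Example 1.** One pebble suffices to compute
$$\mathsf{window}(a^n\#a^m)=\prod_{m\le j<m+n}a^jb .$$
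For each of the first $n$ letters, the machine prints all of the last $m$ letters. No marble transducer computes this function (Section 4). Now put $\prod_{j<m}a^jb$ in front of the output. The offending loop is unchanged and its output is still not periodic. Yet the new function is $\prod_{j<m+n}a^jb$, which an SST computes with two registers.

A decision procedure must therefore discover that separate loops print consecutive parts of one progression, and must reschedule them together.

**Results.** Our main result, Theorem 11, decides whether a polyregular function of at most quadratic growth is computed by a marble transducer, and builds one if so. It covers all 1-pebble transducers. It also covers quadratic functions that need arbitrarily many pebbles, which exist by [Boj23]. Theorem 6 answers the second question for any bounded number of marbles: the $k$-marble functions are those defined by MSO interpretations of dimension $k+1$ that avoid one decidable pattern. We do not solve the membership problem for cubic or higher growth.

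**Earlier work.** Over a unary output alphabet, pebbles and marbles have the same power [Dou21]. Over larger alphabets they do not [DFG20, NNP21]. Membership in the 0-marble functions is decided by the growth rate [Boj23]. To our knowledge, no further case has been published. Logics for classes larger than the marble functions are studied in [FLR25, CLO26].

Our forbidden pattern is modelled on the inversions used to decide one-way definability of two-way transducers [FGRS13, BGMP18]. There, an inversion forces a periodic output, which Example 1 rules out here. Our use of polynomials along pumping sequences is inspired by [CDL23]. The algorithm does not need an equivalence test for polyregular functions, a problem listed as open in [BFS26].

**Outline.** Section 2 recalls the models and sets up pumping. Section 3 gives the logical characterization. Section 4 describes the outputs of 1-marble transducers, and Section 5 solves the membership problem. Two routine proofs are in the appendix.

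## 2 Preliminaries

The head is not counted as a pebble or a marble. All our machines have regular domains, so we make functions total by outputting $\varepsilon$ outside the domain.

**Marble functions.** An SST is a deterministic one-way automaton with finitely many string registers. Each transition replaces each register by a word over registers and output letters. An SST is *1-layered* if its registers are split into layers 0 and 1 such that:

- the updates of layer 0 do not use layer 1;
- in each transition, each register occurs at most once in the updates of its own layer.

**Fact 2** ([DFG20]). *Marble transducers and SSTs compute the same functions. Such a function $f$ is computed by a $k$-marble transducer if and only if $|f(w)|=O(|w|^{k+1})$. For $k=1$ it is then computed by a 1-layered SST. The conversions are effective. Boundedness of an $\mathbb N$-weighted automaton is decidable, and an unbounded one tends to infinity on some sequence $vy^mz$.*

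We call these functions *marble functions*. They are closed under concatenation, pre-composition with rational functions (hence regular look-ahead), and post-composition with sequential functions. For the last two, keep a copy of each register for each state of the other machine.

**Interpretations.** In an MSO interpretation of dimension $d$, an output position, or *point*, consists of a tag from a finite set and at most $d$ input positions, its *coordinates*. MSO formulas define the set of points, their labels and their linear order. "Definable" always means effectively definable in MSO.

**Fact 3.** *The following hold effectively.*

1. *Interpretations define exactly the polyregular functions. These are closed under composition, and inverse images of regular languages are regular [Boj18, BKL19]. So regular properties of the output with marked points are definable.*
2. *The points of an interpretation can be listed in order by a program made of sequential composition, MSO tests, loops over all positions in either direction, and instructions that output a tuple of current loop variables [BKL19].*
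3. *The least $d$ with $|f(w)|=O(|w|^d)$ is computable, and $f$ has an interpretation of dimension $d$. If a formula selects $O(|w|)$ tuples, there is a definable bounded-to-one map from these tuples to positions [Boj23, GLN25].*
4. *Interpretations of dimension 1 have decidable equivalence [EH01, Gur82]. The length of a polyregular function is computed by an $\mathbb N$-weighted automaton [Dou21].*

**Pumping.** Write $x\equiv x'$ if $x$ and $x'$ satisfy the same MSO sentences of quantifier rank at most $q$. This is a computable congruence of finite index. A nonempty word $x$ is *idempotent* if $xx\equiv x$. We always take $q$ large enough for the formulas under discussion. Their truth on a marked word then depends only on the marked letters and on the classes of the factors between marks. We call this *composition*.

A *family* is a sequence $w(n,m)=u\,c^n\,v\,y^m\,z$ with $c$ and $y$ idempotent. A *pattern* $\theta$ is a tag with a tuple of positions of $ucvyz$. Its instance $\theta(i,j)$ puts the coordinates from $c$ in the $i$-th copy of $c$, and those from $y$ in the $j$-th copy of $y$.

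If $\theta$ has coordinates in $c$, let $L$ be the prefix of $c$ before the first one and $R$ the suffix after the last one. The pattern is *stable* if $cL\equiv L$ and $Rc\equiv R$, and likewise for $y$. Any pattern becomes stable when $c$ and $y$ are replaced by powers and the coordinates are placed in a middle copy.

The words *deep* and *inner* mean "farther than a suitable constant from both ends of the run $c^n$ or $y^m$". Composition gives three rules.

- **(P1)** The truth of a formula on instances of stable patterns depends only on the relative order of their indices.
- **(P2)** For stable $\theta$, a point between $\theta(i,j)$ and $\theta(i',j)$ has a coordinate in one of the copies $i,\dots,i'$ of $c$. Otherwise it would compare in the same way with both. The same holds for $y$.
- **(P3)** A deep coordinate can be *translated*. A few copies around it, with an unmarked copy at each end, form a new block in which the point is a stable pattern. In particular, a point uniquely defined from other points has its coordinates close to theirs or not deep.

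A factor of the output *touches* a factor of the input if one of its points has a coordinate there.

We also need to transfer identities from heavily pumped words back to the original word.

**Lemma 4.** *Given a polyregular function $g$, one can compute a rank $q$ with the following property. Let $x_1,\dots,x_r$ be disjoint idempotent factors of a word, and let each $y_s$ be empty or equivalent to $x_s$. Let $w(\vec n)$ result from replacing each $x_s$ by $x_s(y_sx_s)^{n_s}$. Then $|g(w(\vec n))|$ is nondecreasing in each variable. Moreover, the number of occurrences of any given scattered subword in $g(w(\vec n))$ is a polynomial on all of $\mathbb N^r$.*

The proof is in Appendix A. A word is determined by its numbers of subwords. So an identity between such words, or between their lengths, that holds for infinitely many values of a variable holds for all its values. We call this *extrapolation*.

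## 3 A logic for marble transducers

**Definition 5.** A *grid* of an interpretation is a family with a pattern $\theta$ that has coordinates in both $c$ and $y$, such that all $\theta(i,j)$ are points and the *rows* do not interleave. That is, either $\theta(i,j)<\theta(i',j')$ whenever $i<i'$, or $\theta(i,j)>\theta(i',j')$ whenever $i<i'$.

A grid is a loop over an early part of the input that contains a loop over a later part. It can be made stable, and then shortened to a computable size by composition. So the existence of a grid is decidable.

**Theorem 6.** *For every $k\ge0$, a function is computed by a $k$-marble transducer if and only if it is defined by an MSO interpretation of dimension $k+1$ without a grid.*

*Proof.* Given a $k$-marble transducer, take as points its configurations, tagged with the index of a letter they output. Suppose there is a grid, and let $m=2$. The head is the leftmost coordinate, so $\theta(i,j)$ has a marble in the $j$-th copy of $y$. Between $\theta(i,1)$ and $\theta(i,2)$ the head must therefore visit $y^2$. This happens in $n$ disjoint intervals of the run. But the number of configurations with the head in $y^2$ does not depend on $n$, and an accepting run repeats none of them. This is a contradiction.

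The converse follows from Fact 2 and Proposition 7. ∎

**Proposition 7.** *Given an interpretation without a grid, one can build an equivalent SST.*

*Proof.* Take the program of Fact 3(2), and let $d$ be its number of variables. We show by induction that each subprogram computes a marble function of the input marked with the enclosing variables. Only loops need an argument. So let $g(w)=\prod_x g'(w,x)$, where $g'$ is a marble function and $w$ includes the marks.

By Simon's theorem [Sim90], $w$ has a factorization tree of bounded height in which the children of any node with more than two children are all equivalent to one idempotent. A rational function can write such a tree into $w$ with brackets. We show by induction on the height of a marked node $\nu$ that $G(w,\nu)=\prod_{x\in\nu}g'(w,x)$ is a marble function. The first $d$ and last $d$ children of $\nu$ are treated one by one.

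For any other child $\nu_i$, let $\mathcal S$ be the SST computing $G(w,\nu_i)$. We may assume that its state knows which registers are empty and that it never uses these. Cut the input after $\nu_{i+d}$. The output is the value of a word $\Theta$ over letters and nonempty registers of $\mathcal S$, and $\Theta$ depends only on the state at the cut and on the suffix. Its length is computed by an $\mathbb N$-weighted automaton.

Suppose the words $\Theta$ have bounded length. Then regular look-ahead provides $\Theta$. We run one copy of $\mathcal S$ with no child marked, and one copy for each of the last $d+1$ children. After reading $\nu_{i+d}$, we add the value of $\Theta$ at the appropriate end of an accumulator. This computes the product over all remaining children.

Otherwise, Fact 2 gives a fixed prefix and suffixes $vy^mz$ on which $|G(w,\nu_i)|$ tends to infinity. Erase the brackets and make $y$ idempotent. For large $m$, some point output for $\nu_i$ has a deep coordinate in $y^m$.

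Consider the values of all variables when this point is output. One of the $d$ children on each side of $\nu_i$ contains none of them. Let $c$ extend from the first of these two children to the second. Pump $c$ and a block around the deep coordinate, and translate the variables inside them. No enclosing variable lies in these blocks, since they are idempotent. The variable $x$ lies in $c$. So the translated points are distinct and are output row by row. They form a grid, a contradiction. ∎

## 4 Staircases

By Example 1, one interpretation of a marble function may have a grid. We now study what the output around such a grid must look like.

**Lemma 8.** *Let $g$ be a 1-marble function and $y$ a word. There are $t,K\ge1$ such that, for all $u,z$ and all large multiples $m$ of $t$, the word $g(uy^mz)$ is the product of a fixed list of at most $K(|z|+1)$ pieces. Each piece is either a word independent of $m$, or a **staircase** $\sigma(1)\cdots\sigma(p)$ or $\sigma(p)\cdots\sigma(1)$. Here $p=m/t-O(1)$, and the **steps** are*
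$$\sigma(j)=s_0\,x_1^j\,s_1\cdots x_r^j\,s_r,\qquad 0\le r\le K,\quad 1\le|x_i|\le K,\quad |s_i|\le K(|u|+1).$$

The proof is in Appendix B. The end of a staircase that holds $\sigma(1)$ is its *foot*.

For instance, fix $n$ in $\mathsf{window}(a^n\#a^m)$ and let $m$ grow. The output has $n$ letters $b$, so no step contains a $b$. The letters $b$ move apart, so they lie in $n$ different pieces. For large $n$ this contradicts Lemma 8.

### 4.1 Hiding periodic factors

From now on, $f$ is given by an interpretation $I$ of dimension at most 2 with $\tau$ tags. Fix a rank large enough for $I$. Let $\lambda$ be such that every word with one marked position has an equivalent marked word of length at most $\lambda$. Put $P=60\tau\lambda^2$.

Let $h(w)$ be obtained from $f(w)$ by writing a new letter $\square$ at every position that ends a factor of length $3P$ with a period at most $P$. This recoding is sequential. So is its inverse: by the Fine–Wilf theorem, a hidden letter continues the least period of the preceding $3P-1$ letters. Hence **$f$ is a marble function if and only if $h$ is one**. Relabelling $I$ gives an interpretation $J$ of $h$ with the same points and order.

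A point is *solid* if its label is not $\square$. Its *stretch* is the maximal, possibly empty, block of letters $\square$ that follows it.

Suppose $h$ is a marble function. Lemma 8 then has the following consequence.

> $(*)$ For fixed $y$ and $z$ there is $K'$ such that, for every $u$, any sufficiently large length is shared by at most $K'$ stretches of $h(uy^mz)$, for all large multiples $m$ of $t$.

Indeed, only boundedly many stretches meet the border of a piece. Any other sufficiently long stretch contains a power $x_i^j$ with $x_i\in\square^+$, in a staircase whose steps have a solid letter. For a given staircase and a given $i$, the lengths of these stretches increase strictly with $j$.

**Lemma 9.** *If $h$ is a marble function, then the inner points of every grid that is stable for $I$ are labelled $\square$.*

*Proof.* By (P2), every point between $\theta(i,j)$ and $\theta(i,j+1)$ has one coordinate in copies $i-1,i,i+1$ of $c$, and the other in copies $j,j+1$ of $y$. So for inner indices, the factor of $f$ from one of these points to the other is a fixed word $\gamma(c,y)$. It does not change when distant copies are replaced by equivalent words. In particular, $\gamma(c,y)$ determines whether an inner point $\theta(i,j)$ is solid. Suppose it is.

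*Case $|c|\le5\lambda$.* Let $y_0$ be a marked word equivalent to $y$, of length at most $\lambda$. Then $|\gamma(c,y_0)|\le 2\tau\cdot15\lambda\cdot2\lambda=P$. Consider the input $u\,c^n\,v\,y^a\,y_0^m\,y^a\,z$ for a large constant $a$.

In each inner row, take the factor between the two solid points that come from the middles of the two runs $y^a$. This factor is the same for all inner rows. It contains $\gamma(c,y_0)^{m-O(1)}$, hence a stretch of length at least $m-O(1)$. So $n-O(1)$ stretches have the same unbounded length. For large $n$, this contradicts $(*)$ applied to $y_0$.

*General case.* Let $c_0$ be a marked word equivalent to $c$, of length at most $\lambda$. Consider $u\,(c_0^Mc^a)^n\,v\,y^m\,z$, and let $m$ grow with the other parameters fixed. For one block $c_0^Mc^a$, let $F_0$ be the output factor spanning the inner rows of $c_0^M$. Let $F$ extend $F_0$ to include a middle row of $c^a$.

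By (P2), $|F|=O(m)$. The row of $c$ gives $F$ unboundedly many solid letters. By (P2) and (P3), each point of $F_0$ that is deep in $y^m$ belongs to a grid with block $c_0^5$, so it is a $\square$ by the first case. Hence $F_0$ has $O(1)$ solid letters, has length at least $(M-O(1))(m-O(1))$, and contains a stretch of length $\Omega(m)$.

Apply Lemma 8 to $y$. For large $n$, the factor $F$ of some block lies within one piece for infinitely many $m$. That piece is a staircase whose steps contain a solid letter. The steps around the long stretch have index $\Omega(m)$, so $F$ meets only $O(1)$ steps.

Every step has length at most $K^2m+O(1)$. So if $M$ was chosen large enough, $F_0$ contains a whole step. This forces all $x_i$ to lie in $\square^+$. But then $F$ has only $O(1)$ solid letters, a contradiction. ∎

### 4.2 Flat staircases

A staircase is *flat* if $r\ge1$, all $x_i$ lie in $\square^+$, and its steps contain a solid letter. A solid point in it is *moving* if its stretch contains one of the powers $x_i^j$.

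In any increasing sequence of solid points, we call *separator* the factor that starts after the stretch of one point and ends with the next point. For the moving points of a flat staircase, the separators have some period $r'\le K$. Their stretch lengths form $r'$ interleaved arithmetic progressions that increase away from the foot.

Let $\rho$ be a stable pattern of solid points of $J$, with a coordinate in $c$ and none in $y$. Write $\rho_i$ for its instances. The *$i$-th gap* is the output factor between $\rho_i$ and $\rho_{i+1}$, including the left endpoint only. Fix $n$ and let $m$ grow. A solid point is *long* if the length of its stretch is unbounded.

**Lemma 10.** *Suppose $h$ is a marble function.*

1. *No solid point of an inner gap has a deep coordinate in $y^m$. The stretch of a long point of such a gap touches all but $O(1)$ copies of $y$. The long points of different inner gaps are translates of each other, and their number per gap is at most $4\tau|c||y|$.*
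2. *Suppose the inner gaps contain long points. If $n$ is larger than a constant times $|z|+1$, then for infinitely many $m$ the same $\Omega(n/(|z|+1))$ consecutive gaps lie in one flat staircase. Its moving points there are exactly the long points. The constants depend only on $h$ and $y$.*

*Proof.* (1) By (P2), a point of gap $i$ has a coordinate in copy $i$ or $i+1$ of $c$. If its other coordinate is deep in $y^m$, its translates form a grid, so it is a $\square$ by Lemma 9.

The stretch of a solid point that is not deep in $y^m$ touches either all the sufficiently deep copies of $y$ or none, by composition. It is long exactly in the first case. It then contains a point with one coordinate in a given middle copy of $y$ and the other in copy $i$ or $i+1$ of $c$. This gives the bound. The bound is independent of $n$, so a long point has no deep coordinate in a copy of $c$ far from $i$. The long points are thus translates.

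(2) There are at most $K(|z|+1)$ pieces. So one piece contains the stated number of consecutive gaps for infinitely many $m$, and we can make this number at least $2K+4$. The piece contains solid letters and stretches of length $\Omega(m)$, so it is a staircase with a solid letter in each step.

By (1), these gaps have $O(1)$ solid letters. They therefore meet $O(1)$ steps, all of index $\Omega(m)$. A step has at most $K$ powers, so the gaps contain a whole step. Hence the staircase is flat, and the moving points in these gaps are the long ones. ∎

## 5 The membership problem

**Theorem 11.** *Given a pebble transducer computing a function $f$ with $|f(w)|=O(|w|^2)$, one can decide whether $f$ is a marble function, and if so build a 1-marble transducer for it.*

**Corollary 12.** *If $k\le1$ or $\ell\le1$, one can decide whether a given $k$-pebble transducer has an equivalent $\ell$-marble transducer.*

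The corollary follows from Facts 2 and 3(3), since in both cases a positive instance has at most quadratic growth.

To prove the theorem, we define in MSO the parts of the output that must be flat staircases if $h$ is a marble function. We check that they are, and reschedule them. We then show that any remaining grid is a true obstacle.

### 5.1 Links

Fix a rank $q_1$ large enough for the formulas of $J$ and for conditions (i)–(iii) below. Those conditions are conjunctions of statements about two points and a frame, so $q_1$ does not depend on the number of points. Take $q_1$ also large enough for Lemma 4, applied to the stretch of a marked point and to the separator between two marked points. In this subsection, $\equiv$ refers to $q_1$.

Let $\lambda_1$ bound the length of the shortest equivalent of any word with at most two marks. Put
$$B=4\tau\lambda_1^2,\qquad \kappa=B!,\qquad N=(B+1)\kappa .$$

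**Frames.** A *frame* of $w$ is a factorization
$$w=u\;c\,c'\;v\;y_1\cdots y_{13}\;z$$
together with a solid point $\rho$. We require that $c'\equiv c$, that all the $y_s$ are equivalent to one idempotent, and that $\rho$ is stable with a coordinate in $c$ and none in $c'$ or in the $y_s$.

A solid point is *hot* if its stretch touches $y_2$. It is *mixed* if its stretch touches exactly three of $y_2,y_4,\dots,y_{12}$. Mixed points will detect the foot of a staircase.

Let $c_0$ and $y_0$ be canonical shortest equivalents of the marked word $c$ and of $y_1$. Split $c'$ and $y_{13}$ each into two equivalent factors, after doubling them if necessary. Inserting $c_0^n$ and $y_0^m$ at these two cuts gives an *expansion* $w\langle n,m\rangle$. It is a family in which $\rho$ has copies $\rho_1,\dots,\rho_n$.

By (P2), the $i$-th inner gap of an expansion has length $ai+b(n-i)+e$, where $e$ does not depend on $i$. Here $a$ and $b$ count the points of the gap whose other coordinate lies in one given distant copy of $c_0$, earlier or later respectively. So $a,b\le B$, and both depend only on the classes of the factors between the marks of the frame.

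The frame is *rising* if the gaps get longer from left to right in the output, and *falling* if they get shorter. Both properties are definable.

**Definition 13.** A *rising prelink* is a sequence of solid points $\xi_0<\dots<\xi_N$ for which there is a rising frame such that:

- (i) $\rho$ and all the $\xi_g$ are hot, $\xi_N<\rho$, and no other hot point lies between $\xi_0$ and $\xi_N$;
- (ii) no $\xi_g$ has a coordinate in $cc'$, and no solid point from $\xi_0$ to $\xi_N$ has a coordinate in $y_1\cdots y_{13}$;
- (iii) no mixed point lies between $\xi_0$ and $\rho$.

*Falling* prelinks are defined symmetrically, with $\rho<\xi_0$. A *link* is a prelink with such a frame in which $c'$ and $y_{13}$ are each a product of $H$ words equivalent to it. Here $H$ is two more than twice the number of marks that describe a prelink and its frame.

Links are definable. By composition, a prelink remains one in every expansion of its frame, and (i)–(iii) hold there with any $\rho_i$ in place of $\rho$. We treat only rising links below, the other case being symmetric.

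**Lemma 14.** *Suppose $h$ is a marble function.*

1. *Every frame whose point $\rho$ is hot is rising or falling.*
2. *Consider a rising prelink and an expansion of its frame. There is a constant $C$, depending only on $J$, such that for every $n\ge C|w|$ the following holds for infinitely many $m$. The prelink consists of consecutive moving points of a flat staircase, which also contains $\Omega(n/|w|)$ gaps to its right. For some $\kappa_0\le B$, the separators of this staircase have period $\kappa_0$, and its moving stretch lengths form $\kappa_0$ interleaved arithmetic progressions with differences between $1$ and $B$.*

*Proof.* If $\rho$ is hot, each $\rho_i$ is long. So Lemma 10 gives a run of gaps inside a flat staircase. Its constants are uniform, because there are finitely many words $y_0$. Each gap has the same number $\kappa_0$ of moving points, with $1\le\kappa_0\le B$. Shifting by $r'$ gaps away from the foot makes a gap strictly longer. This proves (1), and shows that the foot is on the left when the frame is rising.

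*The period.* Fix one of the $\kappa_0$ separators of a gap, and let $s(i)$ be its translate in gap $i$. By Lemma 4, its subword counts are polynomials in $(i,n,m)$ for inner $i$. For each large $n$, we have $s(i+K!)=s(i)$ for $\Omega(n/|w|)$ values of $i$ and infinitely many $m$. So this is a polynomial identity. A periodic polynomial is constant, hence $s(i)$ does not depend on $i$. The separators thus have period $\kappa_0$ in the run of gaps. They have period $r'$ in the whole staircase, so they have period $\kappa_0$ throughout.

Let $\ell_g$ be the length of the $g$-th moving stretch. By (P2), the length of a translated stretch is affine in $i$. So $\ell_{g+2\kappa_0}-2\ell_{g+\kappa_0}+\ell_g$ vanishes in the run of gaps. This quantity is affine on each class modulo $r'$, so it vanishes throughout. The $\kappa_0$ differences are positive and sum to $|a-b|\le B$.

*The position of the prelink.* Fix $n$ and a large constant $j$. Suppose that, for infinitely many $m$, the step $\sigma(j)$ begins after $\xi_0$. A moving point of that step lies between $\xi_0$ and some $\rho_i$. Its stretch has length at least $j$, independent of $m$.

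A stretch that touches fewer than 20 copies of $y_0$ has length bounded independently of $j$ and $m$. So for large $j$, our stretch touches at least 20 copies, and for large $m$ it misses most of them. Choose three touched and three missed copies, pairwise non-adjacent, as new blocks $y_2,y_4,\dots,y_{12}$. The point is mixed for these blocks. By composition, this contradicts (iii).

Hence the prelink lies in the staircase. By (i) and (ii), it spans $O(1)$ solid points, and the long ones among them are exactly the $\xi_g$. These are therefore consecutive moving points. ∎

For a prelink, let $\ell_g$ be the length of the stretch of $\xi_g$, and let $s_g$ be the separator between $\xi_g$ and $\xi_{g+1}$. Consider three conditions on the links of all inputs $w$.

- **(C1)** The separators have length $O(|w|)$.
- **(C2)** Whenever the indices exist, $s_{g+\kappa}=s_g$ and $\ell_{g+2\kappa}-\ell_{g+\kappa}=\ell_{g+\kappa}-\ell_g$. This difference lies in $[1,B\kappa]$ for a rising link and in $[-B\kappa,-1]$ for a falling link.
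- **(C3)** No point of a link lies strictly between two consecutive points of another link.

Their conjunction is decidable by Fact 3. Condition (C1) is a growth test, and (C3) is an MSO sentence. Once (C1) holds, the separators are regular functions of the marked input, so their equality is decidable. The conditions on lengths are identities between weighted automata, after splitting the links according to the definable residues of the differences modulo $B\kappa+1$.

**Lemma 15.** *If $h$ is a marble function, then (C1)–(C3) hold. Moreover, (C1) and (C2) hold for all prelinks.*

*Proof.* (C1) Replace $c'$ by $c'c_0^nc'$ and $y_{13}$ by $y_{13}y_0^my_{13}$. By Lemma 4, this does not shorten $s_g$. By Lemma 14, for some $n=O(|w|)$ and some $m$, the word $s_g$ becomes a separator of a flat staircase. By Lemma 8, it then has length $O(|w|+n)$.

(C2) Let $w_{a,b}$ result from replacing $c'$ by $c'(c_0c')^a$ and $y_{13}$ by $y_{13}(y_0y_{13})^b$. For $a,b\ge1$, pumping one inserted $c_0$ and one inserted $y_0$ gives an expansion. Since $\kappa_0$ divides $\kappa$, Lemma 14 shows that (C2) holds in this expansion for every large $n$ and infinitely many $m$.

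Extrapolate to $m=1$, and then to $n=1$. This gives (C2) in $w_{a,b}$ for all $a,b\ge1$. Then extrapolate to $a=b=0$. The bounds on the differences survive each stage, because a polynomial that is bounded on infinitely many integers is constant.

(C3) Suppose a point $\xi'$ of a link $\mathcal L'$ lies strictly between two consecutive points of a link $\mathcal L$. Expand the frame of $\mathcal L'$. By the choice of $H$, each insertion can be made between two equivalent factors that contain no mark of $\mathcal L$ or of its frame. So $\mathcal L$ remains a prelink, and it satisfies (C1) and (C2).

For large $m$, the stretch of $\xi'$ has length at least $m/3$, and it lies in a separator of $\mathcal L$. By (C2), the span of $\mathcal L$ contains $B+1$ stretches of exactly that length.

By (C1), for $m\ge n+|w|$ this span contains at most $C'$ stretches of length at least $m/3$, where $C'$ does not depend on $n$ or $m$. Choose $n$ large, then $m$ large. The staircase of $\mathcal L'$ given by Lemma 14 has more than $C'$ such stretches on each side of $\xi'$. So it contains the whole span of $\mathcal L$. But at most $\kappa_0\le B$ of its moving stretches share a length, a contradiction. ∎

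### 5.2 Rescheduling

Assume (C1)–(C3). A point is *selected* if it belongs to a link. By (C3), every link consists of consecutive selected points. A *cluster* is a maximal sequence of at least $N+1$ consecutive selected points in which any $N+1$ consecutive points form a link. By (C2), the links of a cluster are all rising or all falling. Distinct clusters share at most $N$ points.

Remove $N+1$ points at each end of a cluster, and fewer than $\kappa$ further points, so as to leave $\xi_0,\dots,\xi_{p\kappa}$. If $p\ge1$, the *body* of the cluster is the factor that starts just after $\xi_0$ and ends with $\xi_{p\kappa}$. Bodies are disjoint, and each is immediately preceded by a solid point outside all bodies.

By (C2), a rising body equals $\beta_0\beta_1\cdots\beta_{p-1}$, where
$$\beta_j=\prod_{0\le g<\kappa}\square^{\,\ell_g+je_g}\,s_g,\qquad 1\le e_g\le B\kappa .$$
A falling body has the same form with the $\beta_j$ in the opposite order. In both cases, $\beta_0$ is the shortest of them. All these objects are definable by Fact 3(1).

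Call $\xi_0,\xi_\kappa,\dots,\xi_{(p-1)\kappa}$ the *ticks* of the body. The body has length at least $p(p-1)/2$, so $p=O(|w|)$. Apply Fact 3(3) to the input marked with the body. It gives each tick a definable position, its *date*, with boundedly many ticks per date.

We build an interpretation $J^*$ from $J$ in two stages.

1. **Sort each body by date.** Order its ticks by date, breaking ties with the order of $J$. For the tick of rank $j$, output $\beta_j$. To do so, copy $\beta_0$, and add $e_g$ letters $\square$ to the $g$-th displayed power of $\square$ for each earlier tick. For a falling body, list the ticks in reverse.
2. **Sort each stretch.** Reorder its points by their largest coordinate, then their second largest, and so on. Break ties with the previous order.

Each new point is described by a body, one or two ticks, and bounded information or a point of $\beta_0$. So $J^*$ is an MSO interpretation, possibly of dimension larger than 2. Neither stage changes the output word, so $J^*$ defines $h$.

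### 5.3 No grid survives

We now use a rank at least $q_1$ that is also large enough for clusters, bodies, dates and $J^*$.

**Lemma 16.** *Suppose $h$ is a marble function. Let $\rho$ be a stable pattern of solid points of $J$, with a coordinate in $c$ and none in $y$, whose inner gaps have unbounded length as $m$ grows. Then, for large $n$ and $m$, the middle gaps lie in a single body. For fixed $n$, the word $\beta_0$ of this body has bounded length as $m$ grows.*

*Proof.* Fix a large $n$. By Lemma 10, the inner gaps contain long points. Form frames as follows. Take a long point of an inner gap as reference point. Take a few copies of $c$ around it as first block, and the next $H$ copies as $c'$. Take single copies in the middle of $y^m$ as $y_2,y_4,\dots,y_{12}$, and $H$ copies for each other $y_s$.

By Lemma 14(1), such a frame is rising or falling. Say it is rising. The same then holds for its translates.

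No solid point of an inner gap is deep in $y^m$. So none is mixed, and the hot ones are the long ones. Hence, away from the first and last $O(1)$ gaps, any $N+1$ consecutive long points form a link, with a frame taken some gaps further right. These points all belong to one cluster, whose body contains the middle gaps.

Suppose that $|\beta_0|$ is unbounded. We shall extend the cluster to the left, which contradicts its maximality.

Let $\xi_0,\dots,\xi_N$ be the first link of the cluster. It is definable from a middle $\rho_i$. So it is not deep in $y^m$, and it is the same for all large $m$. The separators of the cluster equal those found in the middle gaps, so they have bounded length. Hence some $\xi_g$ is long. By (C2), from $\xi_0$ onwards, every period of the cluster then has $O(1)$ solid points and a stretch of unbounded length.

*The link lies in a staircase.* By Lemma 10(2), for infinitely many $m$, many gaps of the cluster lie in a flat staircase. Its foot is on the left, since the cluster is rising. Any fixed number of its initial steps have bounded total length and contain at least that many solid points. By the previous paragraph, a large fixed number of such steps cannot fit between $\xi_0$ and these gaps. So $\xi_0$ lies in the staircase.

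Among the solid points, the selected ones and the moving ones both occur periodically. They coincide on many gaps, so they coincide all the way back to $\xi_0$. Since some $\xi_g$ is long, the steps around $\xi_0$ have unbounded index. Thus all of $\xi_0,\dots,\xi_N$ are long, and there is a previous moving point $\xi_{-1}$, which is also long.

*The sequence $\xi_{-1},\dots,\xi_{N-1}$ is a link.* It spans $O(1)$ solid points. None of them has a coordinate at unbounded distance from both ends of $y^m$, since otherwise unboundedly many of its translates would lie in the span too. Choose a frame as above, avoiding the coordinates of these $N+1$ points. Conditions (i) and (ii) hold, and no point before $\xi_0$ in this span is mixed.

It remains to exclude a mixed point $\eta$ between $\xi_0$ and the reference point. Each of the two coordinates of $\eta$ lies in or next to at most one of the six tested copies. So there are a touched tested copy and a missed tested copy that are both flanked by unmarked copies.

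Insert $a$ copies of $y$ at the touched one and $m'$ copies at the missed one. The result belongs to the same family, and $\eta$ stays in the span of the cluster. By composition, its stretch touches all $a$ new copies and none of the other $m'$. Its length is thus at least $a/2$, and stays bounded as $m'$ grows.

But every stretch in the cluster is of one of two kinds. Either it lies in a separator, and has length bounded independently of $a$ and $m'$. Or it is at least as long as one of the stretches of $\xi_0,\dots,\xi_N$, whose lengths tend to infinity with $m'$. For large $a$, this is a contradiction.

So $\xi_{-1},\dots,\xi_{N-1}$ is a link, and the cluster was not maximal. ∎

**Lemma 17.** *If $h$ is a marble function, then $J^*$ has no grid.*

*Proof.* Suppose $\theta$ is a stable grid of $J^*$. We distinguish three cases.

*All its points lie in one stretch.* The second stage of the construction orders them by their coordinates in $y^m$ before those in $c^n$. So the rows interleave, a contradiction.

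*They lie neither in one stretch nor in one body.* By (P1), either all of them lie in bodies or none does. So two of them are separated by a solid point outside the bodies, and by (P1) such a point occurs between $\theta(i,1)$ and $\theta(i+2,1)$ for inner $i$.

This is a point of $J$, and by (P2) it has a coordinate in one of these three copies of $c$. Translate it along $c^n$, moving any copies of $y$ up to its other coordinate into $v$. We get a stable pattern $\rho$ of solid points outside the bodies, whose gaps contain whole rows. These gaps are unbounded. Lemma 16 puts the middle ones inside a single body, a contradiction.

*They lie in one body, but not in one stretch.* Each $\theta(i,j)$ lies in the word output for some tick. By (P1), this tick is constant, or depends injectively on $i$ alone, on $j$ alone, or on the pair $(i,j)$. Three of these options are impossible.

- It cannot depend on the pair, as there are only $O(n+m)$ ticks.
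- It cannot depend on $j$ alone, as the rows would interleave.
- It cannot be constant. By (P1), the points would occupy unboundedly many stretches of a single $\beta_j$, and would all lie in its separators. By (C1), these have only $O(n+m)$ letters, whereas there are $nm$ points.

So row $i$ belongs to a tick $\rho_i$, and these ticks are distinct. The date of $\rho_i$ is definable from $\theta(i,j)$, does not depend on $j$, and takes unboundedly many values as $n$ grows. By (P3), it lies near the $i$-th copy of $c$. The rank of $\rho_i$ is therefore bounded independently of $m$.

The word output for $\rho_i$ contains a row, so its length is unbounded. Hence $|\beta_0|$ is unbounded. By (P3), the $\rho_i$ yield a stable pattern of solid points of $J$ with a coordinate in $c$ and none in $y$. Each of its gaps is at least as long as $\beta_0$. This contradicts Lemma 16. ∎

*Proof of Theorem 11.* Compute an interpretation of $f$ of dimension at most 2, then the interpretation $J$ of $h$, then the formula defining links. If one of (C1)–(C3) fails, answer no. This is correct by Lemma 15.

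Otherwise build $J^*$. If it has a grid, answer no. This is correct by Lemma 17.

If it has no grid, Proposition 7 gives an SST for $h$, and decoding the letters $\square$ gives an SST for $f$. Since $f$ has at most quadratic growth, Fact 2 turns it into a 1-marble transducer. ∎

## 6 Conclusion and outlook

For quadratic functions, two operations suffice to remove every removable obstacle to streaming: sorting the letters of a periodic factor, and sorting the steps of an arithmetic progression. A function is a marble function exactly when conditions (C1)–(C3) hold and no grid remains after both operations.

**Future work.** Theorem 6 holds for every number of marbles, but our proof of Theorem 11 does not extend as it stands. From cubic growth onwards, the period of a factor may depend on the input, as in $w\#0^n\mapsto\prod_{j\le n}w^j\#$, so no sequential recoding can hide it. Staircases may also occur inside the steps of other staircases. We conjecture that membership is nevertheless decidable for all polyregular functions. We have not analysed the complexity of our algorithm.

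## A Proof of Lemma 4

Take a program for $g$ as in Fact 3(2), and a rank $q_0$ large enough for its tests. We prove the conclusion for subprograms of loop depth $d$, by induction on $d$, under the following hypothesis. Each $x_s$ contains no enclosing variable and is a product of $2^d$ words that are $q_0$-equivalent to one idempotent, and $y_s$ is empty or $q_0$-equivalent to the same idempotent.

This suffices. If $x$ is idempotent at a large enough rank $q$, it satisfies the same sentences as $x^{2^d}$, so it has such a factorization.

The outcome of a test does not depend on $\vec n$. Concatenation preserves the conclusion, since the subword counts of a product are sums of products of subword counts. So consider a loop. Split each $x=x_s$ into halves $x'x''$, write $y=y_s$, and note that
$$x(yx)^n=x'\,b^n\,x''\qquad\text{with }b=x''yx'.$$

Suppose the loop variable lies outside the powers $b^n$. Then one of the two halves is unmarked. The induction hypothesis applies, using either $x'b^n=x'(x''y\,x')^n$ or $b^nx''=x''(yx'\,x'')^n$.

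Suppose instead that it lies in a copy of $b$, with $i$ copies before and $n-1-i$ copies after. The induction hypothesis applies to $x'b^i$ and $b^{n-1-i}x''$ as two separate pumped factors.

So the output of the loop is a fixed concatenation of words satisfying the conclusion, and of products over $0\le i<n$ of words whose subword counts are polynomials in $i$, $n-1-i$ and the other variables. A subword count of such a product is a finite combination of sums of polynomials over $0\le i_1<\dots<i_e<n$. Each such sum is a polynomial for all $n\ge0$. Increasing a variable shortens no factor and removes none, which gives monotonicity. ∎

## B Proof of Lemma 8

Take a 1-layered SST for $g$. A substitution induces a partial map on each layer, sending a register to the register of the same layer whose update uses it. Choose $t$ such that $y^t$ acts idempotently on states, and such that these partial maps are idempotent for $y^t$ read from any state that it fixes.

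After $uy^t$, every further $y^t$ applies one and the same substitution. Each register $X$ is then of one of two kinds:

- *reset*: its update uses no register of its own layer;
- *kept*: its update is $\alpha X\alpha'$, where the registers of its own layer that occur in $\alpha\alpha'$ are all reset.

In layer 0, the reset registers hold fixed words of bounded length after one application. After $j$ further applications, a kept register holds $x^jsx'^j$, where $|x|$ and $|x'|$ are bounded. Here $|s|=O(|u|+1)$, because layer 0 is copyless.

In layer 1, a reset register therefore holds a word of the form $\sigma(j)$, once constant shifts of the exponents are absorbed into the $s_i$. After a few initial applications, each kept register receives one word of that form on each side at every application. So it holds a staircase, then a fixed word, then a staircase.

Finally, reading $z$ expresses the output as a word with $O(1)$ occurrences of registers of layer 1 and $O(|z|+1)$ occurrences of registers of layer 0. Group its consecutive letters into fixed words. A power $x^p$ is a staircase with $r=0$, so every register contributes boundedly many pieces. ∎
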